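\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Real}{Re}
\numberwithin{equation}{section}

\title{Orbital and linear stability of multi-solitons in\\ Alice and Bob KdV systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nonlocal Alice and Bob versions of the Korteweg-de Vries equation with quadratic nonlinearity form a family with two couplings $\gamma,\beta$, whose members share the same multi-soliton solutions. We decide the nonlinear stability of these solutions for all couplings and any number of solitons. For $s\in[-1,1]$ or $s\in\mathbb N$ they are orbitally stable in the Sobolev space $H^s$ if and only if $\gamma=\beta=0$, or $s=0$ and $\gamma=2\beta$. In all other cases every solution is unstable, and for $s\ge 0$ generic solutions are unbounded. Thus the type I system of Cen, Correa, Fring and Taira is stable and their type II system is unstable, opposite to what travelling wave perturbations suggested. For $\beta=0$ we also locate the threshold of linear stability. All multi-solitons are stable against symmetry breaking perturbations when $\gamma<3$, whereas for $\gamma>3$, outside a discrete set, the one-soliton has an exponentially growing mode.
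\end{abstract}

\section{Introduction}

Integrable equations that couple a field to its value at a mirror point have been studied intensively since the work of Ablowitz and Musslimani \cite{AM}. The Korteweg-de Vries equations of this kind, known as Alice and Bob KdV (AB-KdV) equations, link $(x,t)$ to $(-x,-t)$ and have been proposed as models for correlated atmospheric events \cite{LH,Lou}. Their construction involves an arbitrary function, and one set of multi-solitons solves all of them \cite{LH}. The existence of these solutions therefore cannot distinguish between the versions, but their stability can.

The stability question was taken up by Cen, Correa, Fring and Taira \cite{CCFT}, who tested one-soliton solutions of several nonlocal equations against perturbations of travelling wave form. They classed one AB-KdV equation, their type I, as unstable, found stable solutions for another, their type II, and left multi-solitons as an open problem. Similar tests were later applied to other nonlocal equations \cite{SSVS}. Results for the full nonlinear evolution exist for the nonlocal nonlinear Schr\"odinger equation \cite{Genoud,TT}, and the orbital stability of multi-solitons of the local KdV equation is well understood \cite{MS,MMT,KV}. We know of no such results for the AB-KdV equations.

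Here we solve this problem for all AB-KdV equations in which the arbitrary function has the same form as the KdV nonlinearity, allowing arbitrary smooth perturbations that are small in a Sobolev norm. Our main result is the classification in statements (A) and (B) of section 3. It shows that type I is the only member of the family whose multi-solitons are stable in the energy space $H^1$.

Section 2 introduces the family and its multi-solitons. Section 3 treats their orbital stability, and section 4 their linear stability against the symmetry breaking perturbations considered in \cite{CCFT}. Section 5 contains a summary and open problems.

\section{Alice and Bob KdV systems with general couplings}

We recall from \cite{LH,CCFT} that the AB-KdV equations for a real field $a$ are
\begin{equation}
a_t+3(a+b)a_x+a_{xxx}+f(a,b)=0,\qquad b(x,t)=\mathcal{PT}a(x,t)=a(-x,-t), \label{AB}
\end{equation}
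with a $\mathcal{PT}$-invariant function $f$. The most general such function that is quadratic in the fields and contains one $x$-derivative is
\begin{equation}
f=\frac{\gamma-6}{4}(a+b)(a_x-b_x)+\frac{\beta}{4}(a-b)(a_x+b_x),\qquad \gamma,\beta\in\mathbb R .
\end{equation}
The type I and type II systems of \cite{CCFT} correspond to $(\gamma,\beta)=(0,0)$ and $(3,0)$, respectively. In terms of the symmetric part $u=(a+b)/2$ and the symmetry breaking part $v=(a-b)/2$, equation (\ref{AB}) and its $\mathcal{PT}$-transform become
\begin{eqnarray}
u_t+6uu_x+u_{xxx}&=&0, \label{u}\\
v_t+\gamma uv_x+\beta u_xv+v_{xxx}&=&0. \label{v}
\end{eqnarray}

We write $\|\cdot\|_s$ for the norm of $H^s(\mathbb R)$, defined with the Fourier weight $\langle\xi\rangle^s=(1+\xi^2)^{s/2}$, and $H^\infty$ for the Fr\'echet space $\bigcap_mH^m$. The KdV equation (\ref{u}) has a unique global solution for data in $H^\infty$ \cite{BS}, and by the standard energy method so has the linear equation (\ref{v}). Along with $(u,v)$, also $(u,-v)(-x,-t)$ solves the system. Hence, by uniqueness, taking $u(0)$ and $v(0)$ to be the even and odd parts of any $a(0)\in H^\infty$ yields the unique global solution $a=u+v$ of (\ref{AB}). All solutions below belong to this class.

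\subsection{Multi-soliton solutions}

For $0<k_1<\dots<k_N$ the $N$-soliton solutions of (\ref{u}) can be written as \cite{LH}
\begin{equation}
U=2\partial_x^2\ln\sum_{\nu\in\{\pm1\}^N}\ \prod_{i>j}(k_i-\nu_i\nu_jk_j)\,
\cosh\Big[\frac12\sum_{l=1}^N\nu_l\,(k_lx-k_l^3t+x_l)\Big]. \label{N}
\end{equation}
When all phases $x_l$ vanish, $U$ is $\mathcal{PT}$-invariant, so that $a=b=U$ solves (\ref{AB}) for every $\gamma,\beta$. These are the AB-KdV multi-solitons. As is well known, for $t\to\infty$
\begin{equation}
U=\sum_{j=1}^NU_j+O(e^{-\delta t}),\qquad U_j=\frac{c_j}{2}\sech^2\Big[\frac{k_j}{2}(x-c_jt-\xi_j)\Big],\qquad c_j=k_j^2, \label{asym}
\end{equation}
in every $H^m$, and likewise for $U_t$, with constants $\delta>0$ and $\xi_j$.

Let $\mathcal M$ be the set of all profiles (\ref{N}) with given $k_l$ and arbitrary phases, and let $d_s$ denote the $H^s$-distance from $\mathcal M$. The KdV charges have the form \cite{BS}
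\begin{equation}
I_m(u)=\|\partial_x^mu\|_0^2+G_m(u),\qquad m=0,1,2,\dots, \label{charges}
\end{equation}
where $G_m$ is Lipschitz continuous on bounded subsets of $H^{m-1}$ for $m\ge2$, and $I_0,\dots,I_m$ together control the $H^m$-norm. By (\ref{asym}) each $I_m$ is constant on $\mathcal M$. Consequently $\mathcal M$ is bounded in every $H^s$.

\section{Orbital stability of nonlocal multi-solitons}

As usual, we call the multi-soliton $U$ \emph{orbitally stable in $H^s$} if for every $\varepsilon>0$ there is a $\delta>0$ such that
\begin{equation}
\|a(0)-U(0)\|_s<\delta\quad\Longrightarrow\quad \sup_{t\in\mathbb R}d_s(a(t))<\varepsilon .
\end{equation}
Since $\mathcal M$ is invariant under reflection, the same bound then holds for $b$. Two special situations are singled out by (\ref{v}). For $\gamma=\beta=0$ it is the Airy equation, which preserves every $H^s$-norm. For $\gamma=2\beta$ it preserves the $L^2$-norm, because
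\begin{equation}
\frac{d}{dt}\|v\|_0^2=(\gamma-2\beta)\int u_xv^2dx . \label{mass}
\end{equation}
We will see that these are the only sources of stability.

\subsection{Stable solutions for the type I system and for $\gamma=2\beta$}

Killip and Vi\c{s}an \cite[Corollary 1.3]{KV} proved the following for KdV solutions and $s\in[-1,1]$: for every $\varepsilon>0$ there is a $\delta>0$ such that $d_s(u(0))<\delta$ implies $\sup_td_s(u(t))<\varepsilon$. Their argument for $s=0,1$ extends this to integers $m\ge2$ by induction. Indeed, let $d_m(u(0))$ be small. By the case $m-1$ we can choose for each $t$ some $U_*\in\mathcal M$ such that $\sigma=u(t)-U_*$ is small in $H^{m-1}$, uniformly in $t$. Conservation of (\ref{charges}) gives
\begin{equation}
\|\partial_x^m\sigma\|_0^2=\big[I_m(u(0))-I_m(U_*)\big]+\big[G_m(U_*)-G_m(u(t))\big]+2\int\partial_x^{m+1}U_*\,\partial_x^{m-1}\sigma\,dx .
\end{equation}
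All three terms are uniformly small by the properties of $\mathcal M$ listed above.

Even and odd functions are orthogonal in $H^s$, so that
$\|a(0)-U(0)\|_s^2=\|u(0)-U(0)\|_s^2+\|v(0)\|_s^2$. Moreover $d_s(a(t))\le d_s(u(t))+\|v(t)\|_s$. Whenever $\|v\|_s$ is conserved, the stability of $u$ therefore carries over to $a$.

\medskip\noindent\textbf{(A)} \emph{All multi-solitons of the type I system are orbitally stable in $H^s$ for $s\in[-1,1]$ and for $s\in\mathbb N$. For $\gamma=2\beta$ all multi-solitons are orbitally stable in $L^2$.}

\subsection{Control of approximate solutions}

To prove instability we construct approximate solutions, and need to know that exact solutions follow them. We allow a factor $\mu\in(0,1]$ in front of both third derivatives in (\ref{u}), (\ref{v}). Let $(u,v)$ solve this system, and let $(\tilde u,\tilde v)\in C^1([0,T];H^\infty)$ solve it with right hand sides $R_u$, $R_v$. The differences $\sigma_u=u-\tilde u$ and $\sigma_v=v-\tilde v$ obey
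\begin{eqnarray}
(\partial_t+\mu\partial_x^3)\sigma_u+6(\tilde u\sigma_u)_x+6\sigma_u(\sigma_u)_x&=&-R_u,\nonumber\\
(\partial_t+\mu\partial_x^3)\sigma_v+\gamma u(\sigma_v)_x+\beta u_x\sigma_v&=&-R_v-\gamma\sigma_u\tilde v_x-\beta(\sigma_u)_x\tilde v .\nonumber
\end{eqnarray}
Integrating by parts and using $H^2\subset W^{1,\infty}$ we obtain, with $C$ independent of $\mu$,
\begin{eqnarray}
\frac{d}{dt}\|\sigma_u\|_2&\le&C\big(\|\tilde u_x\|_{W^{2,\infty}}+\|\sigma_u\|_2\big)\|\sigma_u\|_2+C\|R_u\|_2, \label{e1}\\
\frac{d}{dt}\|\sigma_v\|_0&\le&C\big(\|\tilde u_x\|_{L^\infty}+\|\sigma_u\|_2\big)\|\sigma_v\|_0+C\|\tilde v\|_1\|\sigma_u\|_2+\|R_v\|_0 . \label{e2}
\end{eqnarray}
Suppose that $\int_0^T\|\tilde u_x\|_{W^{2,\infty}}dt+\sup_{[0,T]}\|\tilde v\|_1\le K$ and define
\begin{equation}
\rho=(1+T)\Big(\|\sigma_u(0)\|_2+\int_0^T\|R_u\|_2\,dt\Big)+\|\sigma_v(0)\|_0+\int_0^T\|R_v\|_0\,dt .
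\end{equation}
As long as $(1+T)\|\sigma_u\|_2\le1$, Gronwall's inequality applied to (\ref{e1}) gives $(1+T)\|\sigma_u\|_2\le C_K\rho$. For $\rho$ below a threshold depending on $K$ this bound therefore persists on all of $[0,T]$. Inserting it into (\ref{e2}) we find
\begin{equation}
\sup_{[0,T]}\big(\|\sigma_u\|_2+\|\sigma_v\|_0\big)\le C_K\rho , \label{control}
\end{equation}
where neither the constant nor the threshold depends on $T$ or $\mu$.

Our approximate solutions consist of wide packets $F_h(x)=h^{1/2}F(hx)$ with real $F\in C_c^\infty$. As $h\to0$, the Fourier transform of $F_h$ concentrates at $0$ and that of $F_h\sin(\kappa x+\varphi)$, $\kappa>0$, at $\pm\kappa$. Hence for every real $r$, uniformly in $\varphi$,
\begin{equation}
\|F_h\|_r\to\|F\|_0,\qquad \|F_h\sin(\kappa x+\varphi)\|_r\to\langle\kappa\rangle^r\|F\|_0/\sqrt2 . \label{packet}
\end{equation}
These limits remain asymptotic lower bounds when we add packets with other wave numbers and an error that tends to zero in $L^2$. To see this, restrict the Fourier integral to a small neighbourhood of $0$ or $\pm\kappa$.

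\subsection{Unstable solutions for all other systems}

We first disregard the parity of $u(0)$ and $v(0)$. Let us say that (\ref{u}), (\ref{v}) \emph{amplifies from $H^m$ to $H^s$} if for all $\varepsilon,M>0$ it has a solution with
\begin{equation}
\|u(0)\|_m+\|v(0)\|_m<\varepsilon,\qquad \|v(T)\|_s>M\quad\text{for some }T>0. \label{amp}
\end{equation}
Since (\ref{v}) is linear in $v$, it suffices to make the gain $\|v(T)\|_s/\|v(0)\|_m$ arbitrarily large while $\|u(0)\|_m$ is arbitrarily small.

\subsubsection{Amplification by long waves for $\gamma\neq2\beta$}

We set $y=hx$, $\tau=h^2t$ and
\begin{equation}
u=h\,\mathsf u(y,\tau),\qquad v=h^{1/2}\,\mathsf v(y,\tau), \label{long}
\end{equation}
so that $(\mathsf u,\mathsf v)$ solves the system with $\mu=h$. As approximate solution we take an exact solution of the system without dispersion. Fix $J>0$ and choose $\tilde u_0\in C_c^\infty$ with $\tilde u_0(y)=(J-1)y/6$ on $[-1,1]$ and $\tilde u_0'>-1/6$ everywhere. This is possible because $(J-1)/6>-1/6$. The characteristics of $\tilde u_\tau+6\tilde u\tilde u_y=0$ then do not cross for $0\le\tau\le1$. The solution is smooth and compactly supported, with
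\begin{equation}
\tilde u(y,\tau)=\frac{(J-1)\,y}{6j(\tau)}\quad\text{for }|y|\le j(\tau):=1+(J-1)\tau .
\end{equation}
Let $0\neq F\in C_c^\infty$ be supported in $|y|<\min_{[0,1]}j^{1-\gamma/6}$. Then
\begin{equation}
\tilde v(y,\tau)=j^{-\beta/6}F\big(j^{-\gamma/6}y\big)
\end{equation}
stays supported in $|y|<j$ and solves $\tilde v_\tau+\gamma\tilde u\tilde v_y+\beta\tilde u_y\tilde v=0$. Its norm at $\tau=1$ is $J^{(\gamma-2\beta)/12}\|F\|_0$.

Let $(\mathsf u,\mathsf v)$ have the initial data $(\tilde u_0,F)$. The residuals are $h\tilde u_{yyy}$ and $h\tilde v_{yyy}$, so that (\ref{control}) gives $\|\mathsf v(1)-\tilde v(1)\|_0=O(h)$. Returning to the original variables and using (\ref{packet}), we obtain for all real $m$ and $s$
\begin{equation}
\|u(0)\|_m=O(h^{1/2}),\qquad \liminf_{h\to0}\frac{\|v(h^{-2})\|_s}{\|v(0)\|_m}\ge J^{(\gamma-2\beta)/12}.
\end{equation}
The right hand side is made arbitrarily large by a rarefaction, $J\to\infty$, when $\gamma>2\beta$ and by a compression, $J\to0$, when $\gamma<2\beta$. Thus for $\gamma\ne2\beta$ the system amplifies from every $H^m$ to every $H^s$.

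\subsubsection{Amplification by resonance for $\gamma=2\beta\neq0$}

In this case the $L^2$-norm of $v$ is conserved, but it can be moved between very different wave numbers. We use a resonance between long and short waves, cf.\ \cite{Benney}. Oscillatory approximations of a related kind produce norm inflation for KdV in negative Sobolev spaces \cite{Carles}.

We now set $y=hx$, $\tau=ht$, $\vartheta=x+t$, and $\Phi=\Phi_0(y+3\tau)$ with $0\neq\Phi_0\in C_c^\infty$. Our Ansatz is
\begin{eqnarray}
\tilde u&=&2h\Phi\cos\vartheta+2h^2\Phi^2\cos2\vartheta,\\
\tilde v&=&h^{1/2}\big[P+2Q\sin\vartheta+h\beta\Phi Q\sin2\vartheta\big],
\end{eqnarray}
with functions $P(y,\tau)$ and $Q(y,\tau)$. For any profile $F(y,\tau)$ we have
\begin{equation}
(\partial_t+\partial_x^3)\big(Fe^{in\vartheta}\big)=\big[i(n-n^3)F+h(F_\tau-3n^2F_y)+O(h^2)\big]e^{in\vartheta}.
\end{equation}
In (\ref{u}) the terms of order $h$ vanish. At order $h^2$ we use $\Phi_\tau=3\Phi_y$, and the contribution $12\Phi^2\sin2\vartheta$ of the second harmonic cancels that of $6\tilde u\tilde u_x$. In (\ref{v}) the terms of order $h^{1/2}$ vanish. At order $h^{3/2}$ the linear part and the coupling $\beta(2\tilde u\tilde v_x+\tilde u_x\tilde v)$ contribute, respectively,
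\[
P_\tau+2(Q_\tau-3Q_y)\sin\vartheta-6\beta\Phi Q\cos2\vartheta
\quad\text{and}\quad
\beta\Phi\,\big(2Q-2P\sin\vartheta+6Q\cos2\vartheta\big).
\]
Their sum is zero when
\begin{equation}
P_\tau=-2\beta\Phi Q,\qquad Q_\tau=3Q_y+\beta\Phi P . \label{three}
\end{equation}
For data in $C_c^\infty$ this linear hyperbolic system has a smooth solution with compact support on bounded time intervals.

The residuals are then finite sums of terms $h^qF(y,\tau)e^{in\vartheta}$ with smooth compactly supported $F$, where $q\ge3$ in $R_u$ and $q\ge5/2$ in $R_v$. Hence $\|R_u\|_2=O(h^{5/2})$ and $\|R_v\|_0=O(h^2)$. We take $T=\tau_*/h$ with $\tau_*$ fixed, and let $(u,v)$ have the same initial data as $(\tilde u,\tilde v)$. Since $\|\tilde u_x\|_{W^{2,\infty}}=O(h)$, the constant $K$ is bounded and $\rho=O(h^{1/2})$. By (\ref{control}), $\|v(T)-\tilde v(T)\|_0\to0$.

Next we apply the symmetry
\begin{equation}
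(u,v)\to\big(\kappa^2u(\kappa x,\kappa^3t),\ \kappa^{1/2}v(\kappa x,\kappa^3t)\big),\qquad T\to T/\kappa^3,
\end{equation}
with $\kappa$ large but fixed as $h\to0$. The packet $Q$ now has wave number $\kappa$, and still $\|u(0)\|_m=O(h^{1/2})$ for every $m$.

For $s>0$ we choose $P(0)=\Phi_0$ and $Q(0)=0$. By (\ref{three}), $Q_\tau(0)=\beta\Phi_0^2\ne0$, so that $Q(\tau_*)\neq0$ for small $\tau_*>0$. Then (\ref{packet}) gives, for every $m$,
\begin{equation}
\liminf_{h\to0}\frac{\|v(T)\|_s}{\|v(0)\|_m}\ge\langle\kappa\rangle^{s}\,\frac{\sqrt2\,\|Q(\tau_*)\|_0}{\|\Phi_0\|_0}.
\end{equation}
For $s<0$ we choose instead $P(0)=0$ and $Q(0)=\Phi_0$. Now $P(\tau_*)\ne0$ for small $\tau_*>0$, and
\begin{equation}
\liminf_{h\to0}\frac{\|v(T)\|_s}{\|v(0)\|_s}\ge\langle\kappa\rangle^{-s}\,\frac{\|P(\tau_*)\|_0}{\sqrt2\,\|\Phi_0\|_0}.
\end{equation}
As $P,Q$ and $\tau_*$ do not depend on $\kappa$, both bounds diverge for $\kappa\to\infty$. Thus the system amplifies from every $H^m$ to $H^s$ when $s>0$, and from $H^s$ to $H^s$ when $s<0$.

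\subsubsection{Instability of arbitrary nonlocal solutions}

It remains to restore the nonlocal constraint and to add a background. Let $a^0=u^0+v^0$ be any solution of (\ref{AB}), and let $(u^1,v^1)$ satisfy (\ref{amp}). Replacing $v^1$ by $-v^1$ if necessary, we may assume $\|u^1(T)+v^1(T)\|_s>M$. We place this solution at a large distance $X$ and its mirror image at $-X$,
\begin{eqnarray}
\tilde u(x,t)&=&u^0(x,t)+u^1(x-X,t)+u^1(-x-X,-t),\\
\tilde v(x,t)&=&v^0(x,t)+v^1(x-X,t)-v^1(-x-X,-t).
\end{eqnarray}
At $t=0$ the function $\tilde u$ is even and $\tilde v$ is odd. They are therefore the initial data of a solution $a=u+v$ of (\ref{AB}), and $\|a(0)-a^0(0)\|_m<2\varepsilon$.

Each of the three summands is an exact solution, so that the residuals consist of products of functions whose relative shift is $X$ or $2X$. These functions vary in compact subsets of $H^3$ for $t\in[0,T]$. Hence the residuals tend to zero in $H^2$ as $X\to\infty$, uniformly in $t$, while $T$ and $K$ stay fixed. By (\ref{control}), $a(\cdot+X,T)$ converges weakly in $L^2$ to $u^1(T)+v^1(T)$. Lower semicontinuity of the norm gives $\|a(T)\|_s>M$ for large $X$.

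When the system amplifies from every $H^m$, we have shown that the set
\[
\mathcal O_M=\Big\{a(0)\in H^\infty:\ \sup_{t\ge0}\|a(t)\|_s>M\Big\}
\]
is dense in $H^\infty$. It is also open, since $a(T)\in L^2$ depends continuously on $a(0)$ by (\ref{control}) and $\|\cdot\|_s$ is lower semicontinuous on $L^2$. By Baire's theorem, used as in \cite{Hani}, the intersection $\bigcap_{M\in\mathbb N}\mathcal O_M$ is dense. We have arrived at the converse of (A).

\medskip\noindent\textbf{(B)} \emph{Let $s\in\mathbb R$, and suppose that either $\gamma\ne2\beta$, or $\gamma=2\beta\neq0$ and $s\neq0$. For every solution $a^0$ of (\ref{AB}) and all $\varepsilon,M>0$ there are a solution $a$ and a time $T>0$ with}
\begin{equation}
\|a(0)-a^0(0)\|_s<\varepsilon,\qquad\|a(T)\|_s>M .
\end{equation}
\emph{In particular, as $\mathcal M$ is bounded, no multi-soliton is orbitally stable in $H^s$. If $\gamma\neq2\beta$ or $s>0$, the data with $\sup_{t\ge0}\|a(t)\|_s=\infty$ form a dense $G_\delta$-subset of $H^\infty$.}

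\medskip
The type II system has $\gamma\ne2\beta$ and is thus unstable in every $H^s$. There is no formal conflict between (A), (B) and the computations in \cite{CCFT}. In the travelling wave coordinate $\zeta$, the perturbations found there are $e^{\pm2\zeta}$ for type I and $\tanh\zeta$ for the type II soliton. They solve (\ref{v}) but belong to no $H^s$, and the former are unbounded from the start.

\section{Linear stability against symmetry breaking perturbations}

We now keep $u=U$ fixed and take $\beta=0$, the line that contains both systems of \cite{CCFT}. As noted there, $a=U+v$, $b=U-v$ is then an exact solution whenever the $\mathcal{PT}$-odd function $v$ solves the first order equation
\begin{equation}
v_t+\gamma Uv_x+v_{xxx}=0 . \label{lin}
\end{equation}
Its derivative $w=v_x$ solves the adjoint equation
\begin{equation}
w_t+\gamma(Uw)_x+w_{xxx}=0 . \label{adj}
\end{equation}
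For a single soliton we may set $k_1=2$ by scaling. With $\zeta=x-4t$ and $S=\sech^2\zeta$, the two equations become $v_t=L\partial_\zeta v$ and $w_t=\partial_\zeta Lw$, where
\begin{equation}
L=-\partial_\zeta^2+4-2\gamma S . \label{L}
\end{equation}
For $2\gamma=\ell(\ell+1)$, $\ell>0$, this P\"oschl-Teller operator has essential spectrum $[4,\infty)$ and the simple eigenvalues $4-(\ell-n)^2$ for integers $0\le n<\ell$. Thus $L$ is positive definite for $\gamma<3$, nonnegative for $\gamma=3$ and indefinite for $\gamma>3$.

\subsection{Stable multi-solitons for $\gamma<3$}

We adapt the weighted energies of Martel, Merle and Tsai \cite{MMT}. For weights $\psi(x,t)$, $\phi(x,t)$ and a solution of (\ref{adj}), let
\begin{equation}
E[w]=\int\big[\psi\,(w_x^2-\gamma Uw^2)+\phi\,w^2\big]dx .
\end{equation}
Integration by parts gives
\begin{eqnarray}
\frac{dE}{dt}&=&\int\big[-3\psi_xw_{xx}^2+(\psi_t+\psi_{xxx}-3\phi_x)w_x^2+(\phi_t+\phi_{xxx})w^2\big]dx-\gamma\mathcal R, \label{dE}\\
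\mathcal R&=&\int\big[\psi U_t+\phi U_x+(\psi_t-\phi_x)U+\gamma\psi_xU^2\big]w^2dx+2\int U(2\psi_xw_{xx}+\psi_{xx}w_x)w\,dx .\nonumber
\end{eqnarray}
We build the weights from steps that travel between neighbouring solitons,
\[
\chi_j=\frac12+\frac12\tanh\Big[\frac{k_1}{2}\Big(x-\frac{c_j+c_{j+1}}{2}\,t\Big)\Big],\qquad 1\le j<N .
\]
Since $|\partial_x^3\chi_j|\le c_1\partial_x\chi_j$, they satisfy $(\partial_t+\partial_x^3)\chi_j\le0$. We need the two choices
\begin{eqnarray}
\psi=1,&&\phi=c_1+\sum_j(c_{j+1}-c_j)\chi_j, \label{w1}\\
\phi=1,&&\psi=c_1^{-1}-\sum_j(c_j^{-1}-c_{j+1}^{-1})\chi_j . \label{w2}
\end{eqnarray}
The integral in (\ref{dE}) is nonpositive for (\ref{w1}) and nonnegative for (\ref{w2}). In both cases $\phi-c_j\psi$ and all derivatives of the weights are exponentially small in $t$ near the $j$-th soliton. Using (\ref{asym}), $\partial_tU_j=-c_j\partial_xU_j$ and one integration by parts in the term with $w_{xx}$, we obtain $|\mathcal R|\le Ce^{-\delta t}\|w\|_1^2$ for $t\geq0$, after decreasing $\delta$.

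For large $t$ both energies are equivalent to $\|w\|_1^2$. To see this, take a smooth partition $\sum_{j=0}^N\varrho_j^2=1$ with $\partial_x\varrho_j=O(1/t)$. For $j\ge1$ we let $\varrho_j$ equal one on $|x-c_jt|\le\eta t$ and vanish on $|x-c_jt|\ge2\eta t$, with $\eta>0$ small. Then
\[
E[w]=\sum_{j=0}^NE[\varrho_jw]+O(t^{-2})\|w\|_0^2 .
\]
On the support of $\varrho_0$ the potential tends to zero, and the weights are bounded below. On the support of $\varrho_j$ the coefficients of $E$ approach those of a positive multiple of $-\partial_x^2+c_j-\gamma U_j$. This is a rescaled copy of (\ref{L}), whose quadratic form is coercive on $H^1$ for $\gamma<3$. Summing over $j$ proves the equivalence.

For $t\ge t_0$, with $t_0$ large, we thus have $dE/dt\le Ce^{-\delta t}E$ for (\ref{w1}) and $dE/dt\ge-Ce^{-\delta t}E$ for (\ref{w2}). Together with the usual energy estimate on $[0,t_0]$ this yields
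\begin{equation}
C^{-1}\|w(0)\|_1\le\|w(t)\|_1\le C\|w(0)\|_1,\qquad t\ge0, \label{two}
\end{equation}
for all solutions of (\ref{adj}). The upper bound controls $\|v_x\|_1$. Since $\int vw\,dx$ is conserved for any pair of solutions of (\ref{lin}) and (\ref{adj}), and $w(t)$ may be prescribed freely, the lower bound gives $\|v(t)\|_{-1}\le C\|v(0)\|_{-1}$. Finally, $\|v\|_2$ is equivalent to $\|v\|_{-1}+\|v_x\|_1$, and negative times follow by $\mathcal{PT}$-symmetry.

\medskip\noindent\textbf{(C)} \emph{For $\beta=0$, $\gamma<3$ and any multi-soliton $U$ there is a constant $C$ such that all solutions of (\ref{lin}) satisfy $\sup_{t\in\mathbb R}\|v(t)\|_2\le C\|v(0)\|_2$.}

\medskip
For $0\ne\gamma<3$ the multi-solitons are therefore stable in $H^2$ against symmetric perturbations alone and against symmetry breaking ones alone, but by (B) not against their sums.

\subsection{Unstable one-solitons for $\gamma>3$}

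We look for eigenfunctions
\begin{equation}
\partial_\zeta Lw=\lambda w,\qquad 0\neq w\in H^1, \label{ev}
\end{equation}
which automatically lie in $H^\infty$. Under $\zeta\to-\zeta$ the eigenvalue changes sign, so that it suffices to find one with $\Real\lambda\ne0$. In that case $V=Lw$ is nonzero and solves $LV'=\lambda V$, and
\begin{equation}
v=\Real\big[e^{\lambda t}V(\zeta)-e^{-\lambda t}V(-\zeta)\big]
\end{equation}
is a $\mathcal{PT}$-odd solution of (\ref{lin}) that grows exponentially. For real $\lambda$ we take $V$ real here. Equation (\ref{ev}) implies $\Real\lambda\,\langle Lw,w\rangle=0$, so that no such mode exists when $L\geq 0$. This includes the type II system.

Let now $\gamma>3$, that is $\ell>2$. The form $\langle Lw,w\rangle$ turns the complex space $H^1/\ker L$ into a Pontryagin space, with a finite and nonzero number of negative squares. It is preserved by the strongly continuous group $e^{t\partial_\zeta L}$. Naimark's theorem \cite{Naimark} states that a commuting family of unitary operators on a Pontryagin space with $n$ negative squares has a common nonpositive invariant subspace of dimension $n$; see \cite{CP} for the use of such subspaces in stability problems. In particular the group has an eigenvector, so that there is a $w\notin\ker L$ with $\partial_\zeta Lw-\lambda w\in\ker L$.

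For noninteger $\ell$ the kernel is trivial, and we obtain (\ref{ev}) with $\lambda\neq0$. The same holds for $\ell=4$, where the kernel is spanned by $w_0=S(7\tanh^2\zeta-1)$. Indeed, $(Lw)'=cw_0$ forces $c=0$ and $Lw=0$, because $\int w_0\,d\zeta\ne0$. Hence $\lambda\neq0$, and the term in $\ker L$ can be absorbed into $w$.

It remains to exclude purely imaginary $\lambda\neq0$. We write $\lambda=-8i\theta(1+\theta^2)$ with real $\theta\neq0$, and set $p=\sqrt{4+3\theta^2}>2$. Substituting $w=e^{i\theta\zeta}g$ converts (\ref{ev}) into
\begin{equation}
(\partial_\zeta+3i\theta)(\partial_\zeta^2-p^2)g+2\gamma(\partial_\zeta+i\theta)(Sg)=0 . \label{g}
\end{equation}
In the variable $z=\tanh\zeta$ the only singular points of this equation are $z=\pm1,\infty$, and all three are regular. For $\zeta\to\pm\infty$ its solutions behave like $e^{p\zeta}$, $e^{-p\zeta}$ and $e^{-3i\theta\zeta}$. Square integrability selects at each end the Frobenius solution with exponent $p/2$. Therefore $(1-z^2)^{-p/2}g$ is analytic at $z=\pm1$ and extends to an entire function. As $z=\infty$ is a regular singular point, this function has polynomial growth and is thus a polynomial, say of degree $m$.

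We expand it in Gegenbauer polynomials,
\begin{equation}
g=\sum_{n=0}^m\alpha_ng_n,\qquad g_n=\sech^p\zeta\;C_n^{(p+1/2)}(\tanh\zeta),\qquad\alpha_m\neq0 .
\end{equation}
Their differential equation and recurrence relations give, with $g_{-1}=0$,
\begin{equation}
(\partial_\zeta^2-p^2)g_n=-e_nSg_n,\qquad (Sg_n)'=S\,(B_ng_{n-1}-A_ng_{n+1}),
\end{equation}
where
\[
e_n=(p+n)(p+n+1),\qquad A_n=\frac{(n+1)(n+p+2)}{2n+2p+1},\qquad B_n=\frac{(n+2p)(n+p-1)}{2n+2p+1}.
\]
We put $r_n=(2\gamma-e_n)\alpha_n$ for $0\le n\le m$, and $r_n=0$ otherwise. The coefficient of $Sg_{m+1}$ in (\ref{g}) yields $r_m=0$, that is $2\gamma=e_m$ or
\begin{equation}
\ell=p+m .
\end{equation}
The remaining coefficients yield
\begin{equation}
B_{n+1}r_{n+1}-A_{n-1}r_{n-1}+i\theta(e_m-3e_n)\alpha_n=0,\qquad 0\le n\le m .
\end{equation}
The equation for $n=m$ shows that $m\ge1$ and $r_{m-1}\ne0$. The equations for $n<m$ then form a tridiagonal system for $r_0,\dots,r_{m-1}$ with a nontrivial solution. Its determinant $(-i)^mF_m$ must vanish, where $F_{-1}=0$, $F_0=1$ and
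\begin{equation}
F_{n+1}=\theta D_nF_n-A_{n-1}B_nF_{n-1},\qquad D_n=\frac{3e_n-e_m}{e_m-e_n}.
\end{equation}
Using $\theta^2=(p^2-4)/3$ we find for $m=1$ and $m=2$, respectively,
\begin{equation}
F_1=\theta(p-1),\qquad F_2=\frac{p(p+2)(p^2-1)(p-3)}{3(2p+3)} .
\end{equation}
The only zero with $p>2$ corresponds to $\ell=5$, while $m\ge3$ requires $\ell>5$. So there are no nonzero imaginary eigenvalues for $2<\ell<5$.

For general $m$, the quotient $F_m/\theta^m$ is a rational function of $p$. As $p\to\infty$ we have $D_n\sim p/(m-n)$ and $A_{n-1}B_n=O(p)$, so that it behaves like $p^m/m!$. It therefore has finitely many zeros. Since $m<\ell-2$, every bounded interval contains only finitely many $\ell$ that admit a nonzero imaginary eigenvalue. Discarding these and the integers $\ell\neq4$, we obtain our last result.

\medskip\noindent\textbf{(D)} \emph{For $\beta=0$ the one-soliton has no exponentially growing mode (\ref{ev}) when $\gamma\le3$. It has one for all $3<\gamma<15$ with $\gamma\neq6$, and for all $\gamma\ge15$ outside a set without finite accumulation points.}

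\medskip
The exception $\gamma=6$ is genuine, as $\partial_\zeta L$ is then the linearised KdV operator, which has no unstable eigenvalues \cite{PW}.

\section{Conclusions}

We have classified the nonlinear stability of the multi-solitons of all quadratic AB-KdV equations of the form (\ref{AB}). For $s\in[-1,1]\cup\mathbb N$ they are orbitally stable in $H^s$ precisely when equation (\ref{v}) conserves the $H^s$-norm of the symmetry breaking part. This happens for the type I system, and in $L^2$ also on the line $\gamma=2\beta$. Otherwise an arbitrarily weak symmetric wave can amplify the symmetry breaking part by any factor, on any background. The linear analysis for $\beta=0$ shows a different threshold, located exactly at the type II system, and does not detect this mechanism. If one asks for stable solitons in the energy space, the freedom in the quadratic function $f$ is removed completely.

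Several questions remain. Statement (B) holds for all real $s$, but for noninteger $s>1$ statement (A) would need the corresponding result for the local KdV equation, which we have not derived. The perturbations behind (B) are weak but very wide, so that stability under perturbations that are small in weighted norms is a separate problem. We have not decided the linear stability at the exceptional couplings $\gamma\ge15$, nor for general $\beta$. It would also be interesting to treat functions $f$ that change the dispersion of $v$, since this alters the resonance used in section 3.3.2.

\end{document}
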